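\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\sspan}[1]{\langle #1\rangle}

\begin{document}
\title{Four-Valued Cross-Correlation in Every Characteristic from Projective Graphs of Power Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.}
Let $r$ be a power of a prime $p$, let $q=r^m$ with $m\geq3$ odd, and let $\gcd(k,m)=1$. We determine the cross-correlation distribution of a $p$-ary m-sequence of period $q^3-1$ and its decimation by
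\[
d=s(q-1)+1,\qquad s\equiv(r^k+1)^{-1}\pmod{q^2+q+1}.
\]
The cross-correlation is four-valued if and only if $r\not\equiv2\pmod3$ and $3\nmid k+m$, and it is five-valued otherwise. The proof identifies hyperplane sections of the projective graph of $x^d$ in $\PG(5,q)$ with sets of absolute points of sesquilinear forms on $\PG(2,q)$. We obtain new infinite classes of four-valued decimations for every prime $p$, which solves an open problem of Helleseth and Li. For $p\neq3$, they are the first such classes that are not of Niho type.

\section{Introduction}

The cross-correlation of maximal length linear sequences (m-sequences) measures the interference between users of a spread-spectrum system. It also governs the nonlinearity of power permutations and the weights of cyclic codes with two nonzeros; see the survey \cite{HL}. Let $\alpha$ be a primitive element of $\F_{p^n}$, let $\psi$ be the canonical additive character of this field, and let $\gcd(d,p^n-1)=1$. The cross-correlation at shift $\tau$ of an m-sequence of period $p^n-1$ and its $d$-decimation is
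\[
C_d(\tau)=W_d(\alpha^\tau)-1,\qquad\text{where}\quad
W_d(a)=\sum_{x\in\F_{p^n}}\psi(x^d-ax).
\]
The decimation $d$ is \emph{$t$-valued} if $C_d$ takes exactly $t$ values. Two decimations $d,d'$ are \emph{equivalent} if $d'\equiv p^jd^{\pm1}\pmod{p^n-1}$ for some $j$, and in that case they have the same correlation distribution. We say that $d$ is of \emph{Niho type} if $n$ is even and $d$ is congruent to a power of $p$ modulo $p^{n/2}-1$.

A decimation that is not equivalent to $1$ gives at least three values \cite{Hel76}, and about ten infinite classes of three-valued decimations are known. Four-valued decimations have been studied since Niho's thesis of 1972 \cite{Niho}, but have proved harder to find. Up to equivalence, the known infinite classes are the following; see \cite[Theorems~4 and~5]{HL} and \cite[Section~1]{KW}.
\begin{enumerate}
\item[(A)] $p=2$, $n=2h$, and $d=s(2^h-1)+1$ with $s\equiv2^t(2^t\pm1)^{-1}\pmod{2^h+1}$, where $h/\gcd(t,h)$ is even. This class is due to Dobbertin, Felke, Helleseth, and Rosendahl \cite{DFHR}, and contains those of \cite{Niho,Dob98,HR}.
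\item[(B)] $p$ is odd, $n=2h$, $p^h\not\equiv2\pmod3$, and $d=2p^h-1$. This class was found by Helleseth \cite{Hel76} in 1976.
\item[(C)] $p=3$, $n=3h$ with $h>1$ odd, and $d=3^h+2$ or $d=3^{2h}+2$. Zhang, Li, Feng, and Ge \cite{ZLFG} treated $3\nmid h$, and this restriction was removed in \cite{XHW,XQ}.
\end{enumerate}
Classes (A) and (B) are of Niho type. Thus no class of any other type has been available outside characteristic three, and for $p\geq5$ the list offers at most one decimation in each field. Helleseth and Li remark that some four-valued decimations found by computer lie outside the list, and they pose the following problem.

\begin{problem}[{\cite[Open Problem~5]{HL}}]\label{prob}
Find new infinite classes of decimations having four-valued cross-correlation for any prime $p$.
\end{problem}

We solve this problem for all primes at once, starting from an idea of Wang and Zhang \cite{WZ}. To classify the locally-APN Niho-type power functions over $\F_{q^2}$ with $q$ even, they attach to an $\F_q$-homogeneous function its \emph{projective graph} in $\PG(3,q)$. In their situation the graph is a $(q+1)$-arc, whose stabilizer consists of twisted Kronecker products $H^{(\sigma)}\otimes H$, and the exponent is recovered by comparing eigenvalues. We give exponents over $\F_{q^3}$ whose projective graphs have hyperplane sections that can be counted exactly.

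There are two main results. Theorem~\ref{thm:main} gives the full correlation distribution of these exponents and decides which of them are four-valued. One explicit subclass is
\begin{equation}\label{eq:explicit}
d=\frac{r^{2m+1}+1}{r+1},\qquad p^n=r^{3m},\qquad
m\geq3\text{ odd},\qquad m,r\not\equiv2\pmod3.
\end{equation}
Theorem~\ref{thm:new} shows that the four-valued exponents are inequivalent to (A), (B), and (C), and counts their equivalence classes. In particular, we obtain the first infinite binary class with $n\equiv2\pmod4$ and, for each $p\equiv1\pmod3$, the first infinite class with $n$ odd.

Our exponents are quotients of two exponents of the form $p^i+p^j$. Binary quotients of this kind were studied by Johansen, Helleseth, and Kholosha \cite{JH,JHK}. For $p=2$ and $m=3$, our exponents are equivalent to members of their family $(2^{2t}+1)/(2^t+1)$, which was known to be at most five-valued. Pairs of monomials like ours also occur in the APN and planar binomials of \cite{BCL,ZKW}.

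Section~\ref{sec:geom} expresses $W_d$ through the projective graph and collects the required facts on sesquilinear forms. Section~\ref{sec:main} contains the two main theorems and their proofs, and Section~\ref{sec:concl} closes with some remaining questions.

\section{Hyperplane Sections of Projective Graphs}\label{sec:geom}

This section reduces the computation of $W_d$ to counting points in the plane $\PG(2,q)$. The following notation is fixed for the rest of the paper. Let $r$ be a power of a prime $p$, let $m\geq3$ be odd, and let $k\geq1$ satisfy $\gcd(k,m)=1$. Put
\[
q=r^m,\qquad p^n=q^3,\qquad \sigma=r^k,\qquad v=q^2+q+1.
\]
We write $\Tr$ and $N$ for the trace and norm from $\F_{q^3}$ to $\F_q$, and $\chi$ for the canonical additive character of $\F_q$, so that $\psi=\chi\circ\Tr$. Angle brackets denote spans over $\F_q$. The points of $\PG(2,q)$ are the spaces $\sspan x$ with $x\in\F_{q^3}^*$, and they form the cyclic group $\F_{q^3}^*/\F_q^*$ of order $v$. Since $\gcd(2k,m)=1$, the automorphisms $\lambda\mapsto\lambda^\sigma$ and $\lambda\mapsto\lambda^{\sigma^2}$ of $\F_q$ both have fixed field $\F_r$.

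\begin{lemma}\label{lem:gcd}
For every $j\geq1$, the number $\gcd(r^j+1,q^3-1)$ divides $2$. In particular, $\sigma+1$ and $\sigma+q$ are coprime to $v$.
\end{lemma}

\begin{proof}
The gcd divides $r^{\gcd(2j,3m)}-1$. As $3m$ is odd, this number divides $r^j-1$, so the gcd divides $2$. The second claim follows because $v$ is odd and $\sigma+q\equiv q(\sigma q^2+1)\pmod{q^3-1}$.
\end{proof}

\begin{definition}\label{def:d}
Let $s$ be the inverse of $\sigma+1$ modulo $v$, with $0<s<v$. We put $d=d_k=s(q-1)+1$.
\end{definition}

Equivalently, $d$ is the unique residue modulo $q^3-1$ such that
\begin{equation}\label{eq:d}
d\equiv1\pmod{q-1},\qquad d(\sigma+1)\equiv\sigma+q\pmod{q^3-1}.
\end{equation}
By Lemma~\ref{lem:gcd}, $d$ is coprime to both $q-1$ and $v$, and hence to $q^3-1$. It depends on $k$ only modulo $3m$.

The first congruence in \eqref{eq:d} says that $(\lambda x)^d=\lambda x^d$ for $\lambda\in\F_q$. We may therefore form the projective graph as in \cite{WZ}. We write $[X:Y]_q$ for the point of $\PG(5,q)$ spanned over $\F_q$ by a nonzero vector $(X,Y)\in\F_{q^3}^2$.

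\begin{definition}
The \emph{projective graph} of $x^d$ is the set of $v$ points
\[
\mathcal A_d=\{[x:x^d]_q:x\in\F_{q^3}^*\}\subset\PG(5,q).
\]
\end{definition}

\begin{remark}
The choice of $d$ can be interpreted through an eigenvalue comparison. The set $\mathcal A_d$ is preserved by the maps $(X,Y)\mapsto(\xi X,\xi^dY)$ with $\xi\in\F_{q^3}^*$, whose eigenvalues are the conjugates of $\xi$ and $\xi^d$. Let $H\in\mathrm{GL}(3,q)$ represent multiplication by $\zeta\in\F_{q^3}^*$, and let $H^{(\sigma)}$ be its entrywise $\sigma$-th power. The eigenvalues of $H^{(\sigma)}\otimes H$ are the conjugates of $\zeta^{\sigma+1}$, $\zeta^{\sigma+q}$, and $\zeta^{\sigma+q^2}$. The second congruence in \eqref{eq:d} matches $\xi$ and $\xi^d$ with the first two of these.
\end{remark}

A \emph{sesquilinear form} on $V=\F_{q^3}$ will mean a biadditive map $B:V\times V\to\F_q$ with $B(\lambda x,\mu y)=\lambda^\sigma\mu B(x,y)$ for $\lambda,\mu\in\F_q$. Its rank is that of a Gram matrix. The left radical $\{x:B(x,V)=0\}$ and the right radical $\{y:B(V,y)=0\}$ both have dimension $3-\operatorname{rank}B$. The set of \emph{absolute points} of $B$ is
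\[
Z(B)=\{\sspan x\in\PG(2,q):B(x,x)=0\}.
\]

\begin{theorem}\label{thm:dict}
For $a\in\F_{q^3}$, define the sesquilinear form
\[
B_a(x,y)=\Tr\bigl(x^\sigma(y^q-ay)\bigr).
\]
The hyperplane $\Tr(Y-aX)=0$ meets $\mathcal A_d$ in exactly $|Z(B_a)|$ points, and
\[
W_d(a)=q\bigl(|Z(B_a)|-q-1\bigr).
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:gcd}, the map $\sspan y\mapsto\sspan{y^{\sigma+1}}$ permutes $\PG(2,q)$. Together with \eqref{eq:d}, this shows that $\sspan y\mapsto[y^{\sigma+1}:y^{\sigma+q}]_q$ is a bijection from $\PG(2,q)$ onto $\mathcal A_d$. The image of $\sspan y$ lies on the hyperplane precisely when $B_a(y,y)=0$.

By homogeneity, the nonzero vectors of a point $\sspan x$ contribute $q-1$ to $W_d(a)$ if $\Tr(x^d-ax)=0$, and $-1$ otherwise. Adding the term $x=0$ gives $W_d(a)=1+q|Z(B_a)|-v$.
\end{proof}

Sets of absolute points in the plane have been studied in depth, by Kestenband \cite{Kes} for forms of rank three and by Donati, Durante, and D'haeseleer \cite{DoD,DD} for degenerate forms. The cardinalities in the next two propositions are known from this work; see \cite{DD} for an account. We give short proofs, valid in all characteristics, of the exact statements that we need.

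\begin{proposition}\label{prop:rank3}
If $B$ has rank three, then $|Z(B)|-q-1\in\{0,\pm\sqrt{rq}\}$.
\end{proposition}

\begin{proof}
For $\lambda\in\F_q^*$, put $S(\lambda)=\sum_{x\in V}\chi(\lambda B(x,x))$. By orthogonality,
\[
\sum_{\lambda\in\F_q^*}S(\lambda)=q\bigl(1+(q-1)|Z(B)|\bigr)-q^3
=q(q-1)\bigl(|Z(B)|-q-1\bigr).
\]
The substitution $x\mapsto\mu x$ shows that $S$ is constant on the cosets of the group $G$ of $(\sigma+1)$-th powers in $\F_q^*$. By Lemma~\ref{lem:gcd}, $G$ has index at most two. If $p$ is odd, a nonsquare of $\F_r$ remains a nonsquare in $\F_q$, because $m$ is odd. So in all cases $\F_r^*$ maps onto $\F_q^*/G$, and $S$ has the same mean over $\F_r^*$ as over $\F_q^*$.

Now $f(x)=\Tr_{\F_q/\F_r}(B(x,x))$ is a quadratic form on the $3m$-dimensional $\F_r$-space $V$. If $n_0$ is its number of zeros, the equality of the two means reads
\begin{equation}\label{eq:mean}
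q\bigl(|Z(B)|-q-1\bigr)=\frac{rn_0-r^{3m}}{r-1}.
\end{equation}
Let $R=\{x\in V:f(x+y)=f(y)\text{ for all }y\in V\}$, an $\F_r$-subspace of dimension $t$, say. Then $f$ induces a nondegenerate quadratic form in $h=3m-t$ variables on $V/R$. Such a form has $r^{h-1}$ zeros if $h$ is odd, and $r^{h-1}\pm(r-1)r^{h/2-1}$ zeros if $h$ is even \cite[Section~6.2]{LN}. Hence \eqref{eq:mean} equals $0$ for even $t$, and $\pm r^{(3m+t)/2}$ for odd $t$. Since $r^{(3m+1)/2}=q\sqrt{rq}$, it remains to prove that $t\leq2$.

Let $x\in R$ and $y\in V$. We have $f(x)=0$, and for all $\lambda\in\F_q$,
\begin{align*}
0=f(x+\lambda y)-f(\lambda y)
&=\Tr_{\F_q/\F_r}\bigl(\lambda B(x,y)+\lambda^\sigma B(y,x)\bigr)\\
&=\Tr_{\F_q/\F_r}\bigl(\lambda^\sigma(B(x,y)^\sigma+B(y,x))\bigr).
\end{align*}
Therefore
\begin{equation}\label{eq:rad}
B(y,x)=-B(x,y)^\sigma\qquad(x\in R,\ y\in V).
\end{equation}
For $x,y\in R$, two applications of \eqref{eq:rad} give $B(x,y)^{\sigma^2}=B(x,y)$. Thus $B(x,y)\in\F_r$ and $B(y,x)=-B(x,y)$. If $p$ is odd, this gives $B(x,x)=0$. If $p=2$, the same follows from $0=f(x)=mB(x,x)$. So $B$ is alternating on $R$.

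Suppose that $x_1,x_2,x_3\in R$ are independent over $\F_r$. We claim that they are independent over $\F_q$. If not, choose a nontrivial relation $\sum c_ix_i=0$ with as few nonzero coefficients as possible, one of them equal to $1$. By \eqref{eq:rad}, for all $y\in V$,
\[
B\Bigl(y,\sum c_i^{\sigma^2}x_i\Bigr)=-B\Bigl(\sum c_ix_i,y\Bigr)^\sigma=0.
\]
As $B$ has rank three, $\sum c_i^{\sigma^2}x_i=0$. The difference of the two relations is shorter, so $c_i^{\sigma^2}=c_i$ for all $i$. Then all $c_i$ lie in $\F_r$, which is impossible. Hence $x_1,x_2,x_3$ is an $\F_q$-basis of $V$. The Gram matrix of $B$ in this basis is alternating of size three, and so is singular. This contradiction shows that $t\leq2$.
\end{proof}

\begin{proposition}\label{prop:rank2}
Let $B$ have rank two, with left radical $\sspan\ell$ and right radical $\sspan\rho$.
\begin{enumerate}
\item[(i)] If $\sspan\ell=\sspan\rho$, then $Z(B)$ consists of $\sspan\ell$ together with a possibly empty set of full lines through $\sspan\ell$.
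\item[(ii)] If $\sspan\ell\neq\sspan\rho$, then $|Z(B)|=2q+1$ if $B(\rho,\ell)=0$, and $|Z(B)|=q+1$ otherwise.
\end{enumerate}
\end{proposition}

\begin{proof}
The point $\sspan\ell$ is absolute. The other points of a line $\sspan{\ell,u}$ are $\sspan{u+\lambda\ell}$ with $\lambda\in\F_q$, and
\[
B(u+\lambda\ell,u+\lambda\ell)=B(u,u)+\lambda B(u,\ell).
\]
In case (i) the last term vanishes, which proves the claim.

In case (ii), $B(\cdot,\ell)$ is a nonzero semilinear form, and its kernel is a line $\sspan{\ell,u_0}$. Each of the other $q$ lines through $\sspan\ell$ contains exactly one further absolute point. The line $\sspan{\ell,u_0}$ contains $q$ further absolute points if $B(u_0,u_0)=0$, and none otherwise. The nonzero linear form $B(u_0,\cdot)$ vanishes at $\ell$ and $\rho$, so its kernel is $\sspan{\ell,\rho}$. Hence $B(u_0,u_0)=0$ if and only if $\sspan{\ell,u_0}=\sspan{\ell,\rho}$, that is, if and only if $B(\rho,\ell)=0$.
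\end{proof}

\section{New Classes of Four-Valued Decimations}\label{sec:main}

We now apply these results to the forms $B_a$. The first theorem gives the correlation distribution of every decimation in Definition~\ref{def:d}.

\begin{theorem}\label{thm:main}
The decimation $d=d_k$ is four-valued if and only if
\begin{equation}\label{eq:cond}
r\not\equiv2\pmod3\qquad\text{and}\qquad 3\nmid k+m.
\end{equation}
In this case, as $\tau$ runs through $0,1,\ldots,q^3-2$, the distribution is
\[
\begin{array}{cc}
\toprule
C_d(\tau)&\text{frequency}\\
\midrule
-1&q^3-q-1-(q^3-q^2)/r\\
-1+q\sqrt{rq}&(q^3-q^2)/(2r)\\
-1-q\sqrt{rq}&(q^3-q^2)/(2r)\\
-1+q^2&q\\
\bottomrule
\end{array}
\]
Otherwise $d$ is five-valued. The frequencies are then as follows, with $C_d(\tau)=-1$ at all remaining shifts.
\[
\begin{array}{ccc}
\toprule
C_d(\tau)&3\nmid k+m,\ r\equiv2\ (\mathrm{mod}\ 3)&3\mid k+m\\
\midrule
-1\pm q\sqrt{rq}\ \text{(each)}&q(q^2-q-2)/(2r)&q(q^2-q-r^2+r)/(2r)\\
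-1+q^2&q+1&q-r\\
-1-q^2&1&0\\
-1+rq^2&0&1\\
\bottomrule
\end{array}
\]
\end{theorem}

For $r=3$, the first table coincides with the distribution of class (C). The second theorem shows that the decimations are nevertheless new. Here $\varphi$ is Euler's function.

\begin{theorem}\label{thm:new}
Fix $r\not\equiv2\pmod3$ and an odd $m\geq3$. The four-valued decimations $d_k$ form exactly $\varphi(3m)/2$ equivalence classes. None of them is equivalent to a decimation of Niho type or to a decimation in class {\rm(C)}.
\end{theorem}

The main step in the proof of Theorem~\ref{thm:main} is the analysis of the degenerate forms $B_a$. We will see that all of them are controlled by the single form $B_1$. Let $\nu$ denote the number of lines through $\sspan1$ that are contained in $Z(B_1)$.

We shall use the following observation twice. Let $u\in\F_{q^3}\setminus\F_q$ and $w=u^q-u$. The elements $u^{q^2+q}$ and $u^{q^2+1}$ are conjugate, so
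\begin{equation}\label{eq:orth}
\Tr(w)=\Tr(u^{q^2}w)=0.
\end{equation}

\begin{lemma}\label{lem:deg}
Let $a\in\F_{q^3}$.
\begin{enumerate}
\item[(i)] If $N(a)\neq1$, then $W_d(a)\in\{0,\pm q\sqrt{rq}\}$.
\item[(ii)] $W_d(1)=(\nu-1)q^2$.
\item[(iii)] Among the $q^2+q$ elements $a\neq1$ with $N(a)=1$, exactly $q+1-\nu$ satisfy $W_d(a)=q^2$. The others satisfy $W_d(a)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The right radical of $B_a$ is the kernel of $y\mapsto y^q-ay$. It has dimension one if $N(a)=1$, and is zero otherwise. Thus (i) follows from Theorem~\ref{thm:dict} and Proposition~\ref{prop:rank3}.

Suppose that $N(a)=1$. There is a unique point $\sspan b$ with $a=b^{\sigma(q-1)}$. The right radical of $B_a$ is spanned by $\rho=b^\sigma$. The left radical is spanned by $\ell=b^{-q}$, since
\[
B_a(b^{-q},y)=\Tr\bigl((b^{-\sigma}y)^q-b^{-\sigma}y\bigr)=0.
\]
Put $z=\rho/\ell=b^{\sigma+q}$. By Lemma~\ref{lem:gcd}, the map $a\mapsto\sspan z$ is a bijection from the elements of norm one onto $\PG(2,q)$, and it sends $1$ to $\sspan1$. So the two radicals coincide only for $a=1$. In that case Proposition~\ref{prop:rank2}(i) gives $|Z(B_1)|=1+\nu q$, which proves (ii).

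For $a\neq1$, Proposition~\ref{prop:rank2}(ii) shows that $W_d(a)=q^2$ if $B_a(\rho,\ell)=0$, and $W_d(a)=0$ otherwise. We compute
\[
B_a(\rho,\ell)=\Tr\bigl(b^{\sigma^2-q^2}-b^{\sigma^2+\sigma q-\sigma-q}\bigr)
=\Tr\bigl(z^{\sigma-q}-z^{\sigma-1}\bigr)=-\frac{P(z)}{N(z)},
\]
where
\[
P(z)=\Tr\bigl(z^{\sigma+q^2}(z^q-z)\bigr).
\]
It remains to count the points $\sspan z\neq\sspan1$ with $P(z)=0$. We do this separately on each of the $q+1$ lines $\sspan{1,u}$. Put $w=u^q-u$. For $\lambda\in\F_q$, equation \eqref{eq:orth} gives
\[
P(u+\lambda)=\Tr\bigl((u^\sigma+\lambda^\sigma)(u^{q^2}+\lambda)w\bigr)
=P(u)+\lambda B_1(u,u).
\]
Hence each of the $q+1-\nu$ lines with $B_1(u,u)\neq0$ contributes exactly one point.

Suppose that a line with $B_1(u,u)=0$ contributes a point. Then $P(u)=0$ as well, so $u^\sigma$ is orthogonal to both $w$ and $u^{q^2}w$ under the trace form. These two elements are independent over $\F_q$ because $u\notin\F_q$, and by \eqref{eq:orth} they span $\ker\Tr$. The orthogonal complement of $\ker\Tr$ is $\F_q$, so $u^\sigma\in\F_q$, a contradiction. This proves (iii).
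\end{proof}

The number $\nu$ can be read off from the action of the Frobenius map on $\ker\Tr$.

\begin{lemma}\label{lem:nu}
If $3\mid k+m$, then $\nu=r+1$. If $3\nmid k+m$, then
\[
\nu=\begin{cases}
1,&r\equiv0\pmod3,\\
2,&r\equiv1\pmod3,\\
0,&r\equiv2\pmod3.
\end{cases}
\]
\end{lemma}

\begin{proof}
The map $u\mapsto w=u^q-u$ induces an isomorphism $\F_{q^3}/\F_q\to\ker\Tr$. It therefore identifies the lines $\sspan{1,u}$ with the points $\sspan w\subset\ker\Tr$. By \eqref{eq:orth}, the kernel of $x\mapsto\Tr(xw)$ is $\sspan{1,u^{q^2}}$. Since $B_1(u,u)=\Tr(u^\sigma w)$, we obtain
\[
B_1(u,u)=0
\iff u^{\sigma}\in\sspan{1,u^{q^2}}
\iff u^{\sigma q}\in\sspan{1,u}
\iff w^{\sigma q}\in\sspan w.
\]
The last condition says that $\eta=w^{q-1}$ satisfies $\eta^{\sigma q}=\eta$. Thus $\nu$ is the number of points $\sspan w\subset\ker\Tr$ with $\eta\in\F_{r^g}$, where
\[
g=\gcd(k+m,3m)=\gcd(k+m,3).
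\]
Note that $\eta$ determines $\sspan w$.

\textbf{Case 1:} $g=1$.
We are counting the eigenlines of $w\mapsto w^q$ on $\ker\Tr$ whose eigenvalue $\eta$ lies in $\F_r$. If $w^q=\eta w$ with $\eta\in\F_r$, then $\Tr(w)=(1+\eta+\eta^2)w$. Conversely, a root $\eta\in\F_r$ of $X^2+X+1$ has norm $\eta^3=1$, so it equals $w^{q-1}$ for some $w$. Hence $\nu$ is the number of distinct roots of $X^2+X+1$ in $\F_r$, which is as stated.

\textbf{Case 2:} $g=3$.
Here $3\nmid m$, since $\gcd(k,m)=1$. Hence $\F_{r^3}\cap\F_q=\F_r$, the map $x\mapsto x^q$ generates the Galois group of $\F_{r^3}/\F_r$, and $\Tr$ and $N$ restrict to the trace and norm of that extension. As $N(\eta)=1$, Hilbert's Theorem~90 shows that $\eta\in\F_{r^3}$ if and only if $\sspan w$ has a generator in $\F_{r^3}$. So $\nu$ is the number of one-dimensional $\F_r$-subspaces of the two-dimensional $\F_r$-space $\F_{r^3}\cap\ker\Tr$, namely $r+1$.
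\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
The values of $W_d$ are integers by Theorem~\ref{thm:dict}, and $W_d(0)=0$ because $x^d$ is a permutation. Fourier inversion and Parseval's identity give
\[
\sum_{a\neq0}W_d(a)=q^3,\qquad\sum_{a\neq0}W_d(a)^2=q^6.
\]
Put $A=q\sqrt{rq}$, so that $0<A<q^2$, and let $M_\pm$ be the number of $a$ with $W_d(a)=\pm A$. By Lemma~\ref{lem:deg}, the two identities become
\begin{align*}
A(M_+-M_-)+(q+1-\nu)q^2+(\nu-1)q^2&=q^3,\\
rq^3(M_++M_-)+(q+1-\nu)q^4+(\nu-1)^2q^4&=q^6.
\end{align*}
Therefore
\begin{equation}\label{eq:M}
M_+=M_-=\frac{q\bigl(q^2-q-(\nu-1)(\nu-2)\bigr)}{2r}.
\end{equation}
Since $0\leq\nu\leq r+1<q$, this number is positive. By Lemma~\ref{lem:deg}(iii), the values $0$ and $q^2$ also occur for nonzero $a$. So the set of values of $W_d$ on $\F_{q^3}^*$ is exactly
\[
\{0,\ A,\ -A,\ q^2\}\cup\{(\nu-1)q^2\}.
\]
It has four elements if $\nu\in\{1,2\}$, and five otherwise. By Lemma~\ref{lem:nu}, the first alternative is equivalent to \eqref{eq:cond}.

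If $\nu=1$, the value $q^2$ occurs for $q$ elements $a\neq1$, and $W_d(1)=0$. If $\nu=2$, it occurs for $q-1$ elements $a\neq1$ and also for $a=1$. Together with \eqref{eq:M}, this gives the first table. The second table follows in the same way from $\nu=0$ and $\nu=r+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:new}}]
The conditions $\gcd(k,m)=1$ and $3\nmid k+m$ together say that $\gcd(k+m,3m)=1$. So there are $\varphi(3m)$ admissible residues $k$ modulo $3m$. Multiplying the second congruence of \eqref{eq:d} by $q\sigma^{-1}d_k^{-1}$ gives
\[
qd_k^{-1}(q\sigma^{-1}+1)\equiv q\sigma^{-1}+q\pmod{q^3-1}.
\]
Since $qd_k^{-1}\equiv1\pmod{q-1}$, it follows that
\begin{equation}\label{eq:inv}
qd_k^{-1}\equiv d_{m-k}\pmod{q^3-1},
\end{equation}
with indices read modulo $3m$. The involution $k\mapsto m-k$ preserves the admissible residues, and it fixes none of them because $m\nmid2k$. To obtain the number of classes, it now suffices to show that $d_k\equiv p^jd_l$ implies $k\equiv l\pmod{3m}$.

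Reducing $d_k\equiv p^jd_l$ modulo $q-1$ shows that $p^j=q^i$ for some $i$. Then \eqref{eq:d} gives
\[
(r^k+r^m)(r^l+1)\equiv r^{im}(r^l+r^m)(r^k+1)\pmod{r^{3m}-1}.
\]
Each side is a sum of four powers of $r$. As $k,l\not\equiv0\pmod m$, no exponent occurs more than twice modulo $3m$ on either side. Since $r\geq3$, there are no carries in base $r$, and we obtain an equality of multisets modulo $3m$:
\[
\{k+l,\ k,\ m+l,\ m\}=im+\{k+l,\ l,\ m+k,\ m\}.
\]
Summing both sides gives $4im\equiv0\pmod{3m}$, so $3\mid i$. Thus $\{k,m+l\}=\{l,m+k\}$, which forces $k\equiv l\pmod{3m}$.

For a decimation of Niho type, every value of $W_d$ has the form $(c-1)p^{n/2}$ with an integer $c\geq0$; see \cite{Niho} or \cite[Lemma~4]{HL}. By Theorem~\ref{thm:main}, $W_{d_k}$ takes the value $-\sqrt r\,p^{n/2}<-p^{n/2}$. So $d_k$ is not equivalent to a decimation of Niho type.

Finally, suppose that $p=3$ and that some $d_k$ is equivalent to $q^i+2$ with $i\in\{1,2\}$. By \eqref{eq:inv} we may assume that $d_k\equiv3^j(q^i+2)$. Then
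\[
\sigma+q\equiv3^j(\sigma q^i+q^i+2\sigma+2)\pmod{3^n-1}.
\]
The residues $k+im$, $im$, $k$, $0$ are distinct modulo $3m$. Hence the least residue of the right side has four nonzero ternary digits, whereas that of the left side has two. This is a contradiction.
\end{proof}

The two theorems yield the solution of Problem~\ref{prob}.

\begin{corollary}\label{cor}
Let $p$ be any prime, and let $n$ be a multiple of $3$ such that $n/3$ has an odd divisor $m\geq3$. If $p\equiv2\pmod3$, assume also that $n$ is even. Then m-sequences of period $p^n-1$ have at least $\varphi(3m)/2$ pairwise inequivalent four-valued decimations, none of which is equivalent to a member of {\rm(A)}, {\rm(B)}, or {\rm(C)}.
\end{corollary}

\begin{proof}
Put $r=p^{n/(3m)}$. If $p\equiv2\pmod3$, then $n/(3m)$ is even. So $r\not\equiv2\pmod3$ in every case, and Theorem~\ref{thm:new} applies.
\end{proof}

\begin{remark}
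Let $d'=(rq^2+1)/(r+1)$ be the exponent in \eqref{eq:explicit}. Since $r+1$ divides $q+1$, the number $d'-1=r(q^2-1)/(r+1)$ is a multiple of $q-1$. Hence $qd'$ satisfies \eqref{eq:d} for $k=1$, and $d'$ is equivalent to $d_1$. The smallest binary and ternary members of this subclass are given below, with frequencies in parentheses.
\[
\begin{array}{ccccc}
\toprule
p^n&d'&\multicolumn{3}{c}{\text{values of }C_{d'}(\tau)+1}\\
\midrule
2^{18}&3277&0\ (197567)&\pm2^{10}\ (32256\text{ each})&2^{12}\ (64)\\
3^{9}&547&0\ (13337)&\pm3^{5}\ (3159\text{ each})&3^{6}\ (27)\\
\bottomrule
\end{array}
\]
\end{remark}

\section{Conclusion}\label{sec:concl}

Passing from a power function to its projective graph, as Wang and Zhang did for a classification problem, also gives a way to construct exponents. For the exponents $s(q-1)+1$ over $\F_{q^3}$ with $s\equiv(r^k+1)^{-1}\pmod{q^2+q+1}$, the cross-correlation counts absolute points of sesquilinear forms. All but one of these forms contribute one of four values, and the remaining form gives no further value exactly when \eqref{eq:cond} holds. This produces new infinite classes of four-valued decimations for every prime and settles Problem~\ref{prob}.

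We have not treated even $m$, where Proposition~\ref{prop:rank3} no longer applies. We also leave open whether an infinite class of four-valued decimations exists with $n$ odd and $p\equiv2\pmod3$, and in particular with $n$ odd and $p=2$.

\end{document}
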